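\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\title{Generic biaxial escape in nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the defects of Landau-de Gennes equilibria in three-dimensional droplets with normal anchoring, for all elastic constants $L_1,L_2,L_3$ in the elliptic range. We prove that in a droplet of generic shape no equilibrium has an isotropic point, \textit{at any temperature}. Outside a discrete set of temperatures, the defects of every equilibrium form finitely many analytic loops, each of which is a half-integer disclination surrounded by biaxial tori. If the droplet is a deformed ball there is at least one loop. A generic deformed ball also has no approximately uniaxial equilibrium, for any values of the material constants. Earlier proofs of biaxial escape concerned energy minimizers, with one elastic constant, in low temperature or similar limiting regimes. Our results rest on a transversality theorem in which the only perturbation is a deformation of a small piece of the boundary.
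\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose elongated molecules share, near each point, a mean axis called the director. When the molecules stand perpendicular to the surface of a droplet, topology usually prevents the director from being continuous, and defects appear. The Landau-de Gennes theory resolves them by replacing the director with a symmetric traceless matrix $Q$, which stays smooth. What $Q$ does inside a defect is one of the basic questions of this theory.

Two scenarios compete. The nematic may \textit{melt}: $Q$ vanishes somewhere, as at the center of the radial hedgehog or at the ends of a split core. Or it may \textit{escape} through biaxial states \cite{lyu,pt}: $Q$ does not vanish, and the point defect opens into a ring around which the director makes a half turn. Computations in a spherical droplet find all these structures, depending on the temperature, the radius and the elastic constants \cite{mg}.

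Lamy \cite{lamy} put forward the idea that biaxiality is imposed by the equilibrium equations alone, and that only a strong symmetry can prevent it. With one elastic constant, he proved that uniaxial equilibria have constant director in two dimensions, and are spherically symmetric in a ball with radial anchoring. He asked about general domains with normal anchoring, about general elastic terms, and about equilibria which are only approximately uniaxial. Majumdar and Wang \cite{mw} treated unequal elastic constants under a symmetry assumption on the solution. Results of this kind exclude exact uniaxiality. They do not decide between melting and escape.

The absence of melting has been proved for \textit{minimizers} of the one-constant energy: at low temperature by Canevari \cite{can} in two dimensions, by Contreras and Lamy \cite{cl} and Henao, Majumdar and Pisante \cite{hmp} in three, and in the related Lyuksyutov regime by Dipasquale, Millot and Pisante \cite{dmp1}. The last work also finds biaxial surfaces of positive genus. Rings have been constructed within axially symmetric classes \cite{yu,ty,dmp2}. Recently Di Fratta, Slastikov and Zarnescu \cite{dsz} proved that, for unit-norm tensors in a ball and without bulk potential, minimizers are axially symmetric and contain a ring. Without symmetry there are upper bounds on the size of the set where the eigenframe is discontinuous \cite{gw,aub}. In the other direction, the melted hedgehog is locally stable at temperatures close to supercooling \cite{insz}, so that no unconditional escape theorem holds for metastable states.

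In this paper we show that melting is nevertheless exceptional, at all temperatures. Our main result, Theorem~\ref{thmmain}, states that \textit{in a droplet of generic shape no equilibrium vanishes anywhere, at any temperature}. It also identifies the defects: except at a discrete set of temperatures, they are finitely many analytic half-integer loops. This is the ring structure predicted in \cite{pt}, obtained without symmetry, minimality or asymptotic regime, and for unequal elastic constants. In Theorem~\ref{thmall} we let all material constants vary at once. A generic droplet has no uniaxial equilibrium, and whenever topology requires a defect, each of its equilibria is maximally biaxial somewhere. For generic shapes and quadratic elastic energies, this gives an answer in each of the three directions proposed in \cite{lamy}.

A count of dimensions suggests these conclusions. Among $Q$-tensors, the isotropic state has codimension five and, as observed by von Neumann and Wigner \cite{vnw}, a double eigenvalue has codimension two. But equilibria are not arbitrary maps, and the shape of the droplet provides only \textit{one} function on the boundary with which to move the \textit{five} components of $Q$. The usual transversality argument \cite{smale,uhl,st} then stops at a single scalar boundary condition for an adjoint system, which is too little for unique continuation. We get past this point with two ideas of Henry \cite{henry}: apply transversality again to the unwanted boundary condition, and test it on rapidly oscillating functions. What makes them work here is that, at second order, fine grooves on the surface act like a change of the scalar order parameter and of the biaxiality of the anchoring. This reaches three components, and a further application of the same scheme reaches the other two.

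Section~\ref{smod} presents the model. In Section~\ref{strans} we formulate transversality for equilibria and study the obstruction to it. In Section~\ref{sgen} we prove that the obstruction disappears for generic shapes, and also for generic anchoring in a fixed domain. The theorems on defects are proved in Section~\ref{sdef}.

\section{Description of the model}\label{smod}

\subsection{Order parameter and defects}

Let $\cS$ be the five-dimensional space of symmetric traceless $3\times3$ matrices, with scalar product $P\cdot Q=\tr(PQ)$. We write $M^\circ$ for the orthogonal projection of a matrix onto $\cS$, and $u\odot v=\frac12(u\otimes v+v\otimes u)$. For $n\in\mathbb S^2$ let $N(n)=n\otimes n-\frac13\mathbf I$. The \textit{prolate} and \textit{oblate} uniaxial tensors form the three-dimensional analytic submanifolds
\[
\cU_\pm=\{\pm sN(n)\colon s>0,\ n\in\mathbb S^2\}.
\]
The signed biaxiality of $Q\neq0$ is
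\[
\beta(Q)=\sqrt6\,\frac{\tr Q^3}{|Q|^3}\in[-1,1].
\]
It equals $\pm1$ exactly on $\cU_\pm$, and $Q$ is called \textit{maximally biaxial} if $\beta(Q)=0$. The director of $Q$ is the eigenline of its largest eigenvalue. It is defined and smooth outside $\cU_-\cup\{0\}$. Accordingly, the \textit{defect set} of a map $Q$ is $Q^{-1}(\cU_-\cup\{0\})$.

By a \textit{domain} we mean a bounded connected open set $\Omega\subset\R^3$ with smooth boundary. Its outer normal is $\nu$, and normal anchoring is the condition
\begin{equation}\label{bc}
Q=s_0N(\nu)\quad\text{on }\partial\Omega,\qquad s_0>0.
\end{equation}
Let $g_i$ be the genera of the components of $\partial\Omega$. We call $\Omega$ \textit{frustrated} if $\sum\pm(1-g_i)\neq0$ for every choice of signs. This is the case whenever $\partial\Omega$ is connected and is not a torus. The next lemma collects standard topological facts, see \cite{can,dmp1} for related statements.

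\begin{lem}\label{lemtop}
Let $Q\colon\overline\Omega\to\cS\setminus\{0\}$ be smooth and satisfy \eqref{bc}.
\begin{itemize}
\item[(i)] If $\Omega$ is frustrated, $\beta(Q)$ takes every value in $[-1,1]$.
\item[(ii)] If $Q$ is transverse to $\cU_-$, its defect set is a finite union of disjoint smooth closed curves in $\Omega$. The director makes a half turn around each of them, and for small $\delta>0$ the set $\{\beta(Q)\leq-1+\delta\}$ consists of one solid torus around each curve.
\end{itemize}
\end{lem}

\begin{proof}
\textit{(i)} It suffices to show that the value $-1$ is taken. Otherwise the director is a continuous line field on $\overline\Omega$, normal to the boundary. The restriction $H^1(\overline\Omega;\mathbb Z_2)\to H^1(\partial\Omega;\mathbb Z_2)$ is injective, by the Mayer-Vietoris sequence of $\mathbb S^3$. Hence the line field lifts to $n\colon\overline\Omega\to\mathbb S^2$, with $n=\pm\nu$ on each boundary component. Then $0=\deg n_{|\partial\Omega}=\sum\pm(1-g_i)$, a contradiction.

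\textit{(ii)} The defect set is a compact one-dimensional submanifold of $\Omega$. Near a point of $\cU_-$ the smallest eigenvalue is simple. In a smooth orthonormal frame of the plane orthogonal to its eigenline, write the traceless part of the restricted tensor as $\left(\begin{smallmatrix}q_1&q_2\\q_2&-q_1\end{smallmatrix}\right)$. Then $q=q_1+iq_2$ is a submersion with zero set $\cU_-$. The director has angle $\frac12\arg q$ in this frame, and $1+\beta$ is $|q|^2$ times a positive smooth function. By transversality $q(Q)$ is a coordinate on small discs across the curves, and both assertions follow.
\end{proof}

We refer to curves as in \textit{(ii)} as \textit{half-integer loops}.

\subsection{Equilibrium configurations}

The free energy is
\[
\mathcal F(Q)=\int_\Omega\Big(\frac{L_1}2|\nabla Q|^2+\frac{L_2}2|\dv Q|^2+\frac{L_3}2\,\partial_kQ_{ij}\,\partial_jQ_{ik}+f_b(Q)\Big)dx,
\]
with $f_b\colon\cS\to\R$ smooth. We only assume
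\begin{equation}\label{ell}
L_1>0,\qquad\kappa:=\frac{L_2+L_3}{L_1}>-\frac32.
\end{equation}
With $f=f_b/L_1$, the Euler-Lagrange equation reads
\begin{equation}\label{EL}
\cL Q=\nabla f(Q),\qquad \cL Q:=\Delta Q+\kappa\,(\nabla\dv Q)^\circ.
\end{equation}
The symbol $\sigma(\xi)$ of $-\cL$ satisfies $\sigma(\xi)P\cdot P=|\xi|^2|P|^2+\kappa|P\xi|^2$. Since $|P\xi|^2\leq\frac23|P|^2|\xi|^2$, with equality for some $P\neq0$, condition \eqref{ell} is exactly strong ellipticity.

An \textit{equilibrium} is a solution $Q\in C^\infty(\overline\Omega;\cS)$ of \eqref{bc} and \eqref{EL}. Every bounded weak solution is smooth. An equilibrium is \textit{nondegenerate} if the linearized operator
\[
A=\cL-V,\qquad V=\nabla^2f(Q),
\]
has trivial kernel. Here and below $\ker A$ refers to zero Dirichlet data.

\begin{rem}\label{rembound}
The standard bulk energy is
\begin{equation}\label{quartic}
f_b(Q)=-\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4,\qquad b,c>0,
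\end{equation}
where $a$ is a decreasing affine function of the temperature. For this energy minimizers exist, and all weak solutions obey an a priori bound. Indeed, let $Q_*$ be a smooth extension of the boundary data. Testing \eqref{EL} with $Q-Q_*$ and using $\nabla f(Q)\cdot(Q-Q_*)\geq-C$ bounds $Q$ in $H^1$. Then $\nabla f(Q)$ is bounded in $L^2$, so $Q$ is bounded in $H^2\subset L^\infty$, and hence in every $C^k$. The bounds are locally uniform in the constants and the domain.
\end{rem}

The domains near a given $\Omega$ are those bounded by the normal graphs of small functions in $C^\infty(\partial\Omega)$. This makes the set of domains a Baire space. A property holds for a \textit{generic} domain if it holds on a countable intersection of open dense sets.

\section{Transverse equilibria}\label{strans}

Let the data $\kappa>-3/2$, $s_0>0$ and $f$ depend smoothly on a parameter $\tau$ in an open subset of $\R^p$, $p\geq0$. Write
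\[
jQ(x)=(Q(x),\nabla Q(x))\in J:=\cS\times\cS^3,
\]
and let $W\subset J$ be a submanifold of codimension $m\geq0$. Locally $W=w^{-1}(0)$ for a submersion $w$ with values in $\R^m$. Fix $k=p+8$, and for $x\in\Omega$ and $Q\in H^k(\Omega;\cS)$ set
\begin{equation}\label{Psi}
\Psi(\tau,x,Q)=\Big(\cL Q-\nabla f(Q),\ Q_{|\partial\Omega}-s_0N(\nu),\ w(jQ(x))\Big).
\end{equation}
This map takes values in $\mathcal Y=H^{k-2}(\Omega)\times H^{k-1/2}(\partial\Omega)\times\R^m$, and is of class $C^{p+5}$ because $H^k\subset C^{k-2}$. The derivative $D_Q\Psi$ is Fredholm of index $-m$, so $D\Psi$ has index $p+3-m$. We say that $\Omega$ is \textit{regular for} $W$ if $D\Psi$ is onto at every zero of $\Psi$. This does not depend on the choice of $w$.

\begin{rem}\label{remreg}
We will use two direct consequences of the definition.
\begin{itemize}
\item[(a)] If $\Omega$ is regular for $W$ and $m>p+3$, then $jQ(x)\notin W$ for all $\tau$, all equilibria $Q$ and all $x\in\Omega$. Indeed an operator of negative index is not onto.
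\item[(b)] If $\Omega$ is regular for $J$, the pairs $(\tau,Q)$ with $Q$ an equilibrium form a $p$-dimensional manifold $\cM$. The critical points of $\tau$ on $\cM$ are the degenerate equilibria. If $\Omega$ is also regular for $W$, the map $(\tau,Q,x)\mapsto jQ(x)$ on $\cM\times\Omega$ is transverse to $W$. When $\tau$ is a regular value both on $\cM$ and on the preimage of $W$, every equilibrium has $jQ$ transverse to $W$. By Sard's theorem this holds for almost every $\tau$.
\end{itemize}
\end{rem}

If $D\Psi$ is not onto, a nonzero functional annihilates its range. Such a functional can be detected on any piece of the boundary.

\begin{prop}\label{propadj}
Let $(\tau,x,Q)$ be a zero of $\Psi$, and let $\Lambda\in\mathcal Y^*\setminus\{0\}$ satisfy $\Lambda\circ D_Q\Psi=0$. Then
\[
\Lambda(R,B,h)=\langle\Phi,R\rangle+\int_{\partial\Omega}T\cdot B+\gamma\cdot h,
\]
where $\gamma\in\R^m$, $\Phi$ is a distribution which is smooth in $\overline\Omega\setminus\{x\}$, and $T\colon\partial\Omega\to\cS$ is smooth. Moreover $T$ does not vanish identically on any nonempty open subset of $\partial\Omega$.
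\end{prop}

\begin{proof}
Define $\gamma$ by $\gamma\cdot h=\Lambda(0,0,h)$, and let $\ell(U)=\gamma\cdot Dw\,[jU(x)]$. This is a distribution of order at most one supported at $x$, and by assumption
\begin{equation}\label{ann}
\Lambda(AU,U_{|\partial\Omega},0)=-\ell(U)\qquad\forall U\in H^k.
\end{equation}
For smooth $\Phi'$ vanishing on $\partial\Omega$ we have Green's formula
\[
\int_\Omega\Phi'\cdot AU+\int_{\partial\Omega}\sigma(\nu)\partial_\nu\Phi'\cdot U=\int_\Omega A\Phi'\cdot U.
\]
An interior parametrix gives $\Phi_0\in H^{-1}$, compactly supported in $\Omega$ and smooth away from $x$, with $A\Phi_0=-\ell+r$ and $r\in C_c^\infty(\Omega)$. By \eqref{ann}, $r$ is orthogonal to $\ker A$. So there is a smooth $\Phi_1$ vanishing on $\partial\Omega$ with $A\Phi_1=-r$. The functional
\[
(R,B)\mapsto\Lambda(R,B,0)-\langle\Phi_0+\Phi_1,R\rangle-\int_{\partial\Omega}\sigma(\nu)\partial_\nu\Phi_1\cdot B
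\]
vanishes on all pairs $(AU,U_{|\partial\Omega})$. By the Fredholm alternative it is represented by $(\Phi_2,\sigma(\nu)\partial_\nu\Phi_2)$ for some $\Phi_2\in\ker A$. This gives the stated formula with $\Phi=\Phi_0+\Phi_1+\Phi_2$, and
\[
A\Phi=-\ell\ \text{ in }\Omega,\qquad\Phi=0,\quad T=\sigma(\nu)\partial_\nu\Phi\ \text{ on }\partial\Omega.
\]

Next we check that $A$ has the unique continuation property, by a reduction to Laplacians of the kind familiar for the Lam\'e system (see \cite{dr} for that case). On a closed annulus centered at $x_0$ take the weight $\phi=e^{-C_0|\cdot-x_0|}$ with $C_0$ large, and write $\|u\|=\|e^{\mu\phi}u\|_{L^2}$. For smooth $u$ supported in the annulus and large $\mu$,
\begin{equation}\label{carl}
\mu^3\|u\|^2+\mu\|\nabla u\|^2+\mu^{-1}\|\nabla^2u\|^2\leq C\|\Delta u\|^2.
\end{equation}
The bound on the first two terms is the classical Carleman estimate \cite[Section~3]{lrl}. The third follows from them, since $\nabla^2(e^{\mu\phi}u)$ and $\Delta(e^{\mu\phi}u)$ have the same $L^2$ norm. For an $\cS$-valued $U$ supported in the annulus, put $v=\dv U$ and $q=\dv v$. Then
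\begin{gather*}
\Delta U=\cL U-\kappa(\nabla v)^\circ,\qquad
\Big(1+\frac\kappa2\Big)\Delta v=\dv\cL U-\frac\kappa6\nabla q,\\
\Big(1+\frac{2\kappa}3\Big)\Delta q=\dv\dv\cL U.
\end{gather*}
Substitute $\cL U=AU+VU$, and add the estimates \eqref{carl} for $U$, $v$, $q$ with the factors $1$, $\mu^{-2/3}$, $\mu^{-4/3}$. The left side is at least
\[
\mu^3\|U\|^2+\mu\|\nabla U\|^2+\mu^{-1}\|\nabla^2U\|^2+\mu^{1/3}\|\nabla v\|^2+\mu^{-1/3}\|\nabla q\|^2.
\]
On the right, the terms not involving $AU$ are bounded by a multiple of
\[
\|U\|^2+\|\nabla U\|^2+\mu^{-4/3}\|\nabla^2U\|^2+\|\nabla v\|^2+\mu^{-2/3}\|\nabla q\|^2,
\]
and can be absorbed. Therefore $\mu^3\|U\|^2\leq C\sum_{i\leq2}\|\nabla^iAU\|^2$. Apply this to a solution in a ball which vanishes near the center, cut off near the outer sphere. As $\phi$ is radially decreasing, letting $\mu\to\infty$ shows that the solution vanishes in the whole ball. Thus a solution in a connected open set is zero as soon as it vanishes near one point.

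Suppose now that $T=0$ on an open piece of $\partial\Omega$. There $\Phi$ has zero Cauchy data, so its extension by zero solves $A\Phi=0$ across this piece, for any smooth extension of $V$. Hence $\Phi$ is supported at $x$. If $\Phi\neq0$, ellipticity forces $A\Phi$ to have order at least two, which is false. So $\Phi=0$, $T=0$ and $\ell=0$. Since $w$ is a submersion we get $\gamma=0$, and $\Lambda=0$, a contradiction.
\end{proof}

If all five components of the boundary data could be perturbed, Proposition~\ref{propadj} and the Sard-Smale theorem would give generic regularity at once. To remain within \eqref{bc} we need the following form of Henry's transversality theorem \cite[Chapter~5]{henry}. Recall the Sard-Smale theorem \cite{smale}: the critical values of a $C^r$ Fredholm map between separable Banach manifolds form a meagre set if $r>\max(0,\text{index})$.

\begin{lem}\label{lemhenry}
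Let $X,Y$ be separable Hilbert spaces, and let $F,G$ be $C^1$ maps from an open subset of $Y\times X$ to Hilbert spaces. Let $Z\subset\{F=0,\ G=0\}$. Assume that at each point of $Z$ the derivative $D_XF$ is Fredholm, and the restriction of $DG$ to $\ker DF$ has infinite rank. Then the projection of $Z$ to $Y$ is meagre.
\end{lem}

\begin{proof}
At a point of $Z$, let $r=\dim\ker D_XF$ and let $\pi$ be the projection onto the range of $D_XF$. Choose a bounded linear map $l$ into $\R^{r+1}$ such that $l\circ DG$ maps $\ker DF$ onto $\R^{r+1}$. Then $(\pi F,lG)$ is a submersion at this point, and its derivative along $X$ has index $-1$. Its zero set is locally a $C^1$ manifold which contains $Z$, and whose projection to $Y$ is Fredholm of index $-1$. The image of this projection is meagre. Countably many such neighborhoods cover $Z$.
\end{proof}

\section{In a droplet of generic shape}\label{sgen}

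We keep the setting of Section~\ref{strans}. In particular the bulk energy is any smooth function.

\begin{thm}\label{thmtrans}
For every submanifold $W\subset J$, a generic domain is regular for $W$. Moreover, any domain can be made regular by an arbitrarily small smooth deformation of a prescribed nonempty open piece of its boundary.
\end{thm}

\begin{proof}
Covering $W$ by countably many pieces, we may assume that $W=w^{-1}(0)$ for one submersion $w$ defined on an open set $O\subset J$.

Consider the domains for which $D\Psi$ fails to be onto at some zero such that $\tau$ and $jQ(x)$ lie in given compact subsets of the parameter set and of $O$, while $|Q|\leq i$ in $\Omega$ and $\mathrm{dist}(x,\partial\Omega)\geq1/i$. They form a closed set, by elliptic estimates and because surjectivity is an open condition. The regular domains are therefore a countable intersection of open sets, and it remains to prove the second assertion.

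Fix a domain $\Omega_0$ with normal $\nu_0$, and a disc $\Gamma\subset\partial\Omega_0$ with coordinates $z=(z_1,z_2)$. Choose a countable family $\mathcal C$ of nonzero nonnegative functions in $C_c^\infty(\Gamma)$, such that every nonempty open subset of $\Gamma$ contains the support of one of them. List the functions
\[
\chi\cos(\xi\cdot z),\quad\chi\sin(\xi\cdot z)\qquad(\chi\in\mathcal C,\ \xi\in\mathbb Z^2)
\]
as a sequence $(\zeta_i)$, after multiplying them by positive constants so that $\|\zeta_i\|_{C^i}\leq2^{-i}$. Following Floer \cite{floer}, we take $Y=\ell^2$ as space of perturbations and set $\zeta_y=\sum y_i\zeta_i$. The map $y\mapsto\zeta_y$ is bounded into every $C^r(\partial\Omega_0)$. For small $y$, the normal graph of $\zeta_y$ bounds a domain $\Omega_y=\Theta_y(\Omega_0)$, where $\Theta_y$ is a diffeomorphism depending affinely on $y$. We use $\Theta_y$ to identify the function spaces on $\Omega_y$ with those on $\Omega_0$, and to view $\Gamma$ as a subset of $\partial\Omega_y$. The point $x$ remains a point of $\Omega_y$.

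We also introduce an auxiliary variable $y'\in Y$, which replaces $s_0$ by $s_0+\zeta_{y'}$ in \eqref{Psi}. With $u=(\tau,x,Q)$ we obtain a $C^{p+5}$ map $\Psi(y,y',u)$. The variable $y'$ is used only for differentiation: \textit{everything below is evaluated at $y'=0$}. For $\Lambda\in\mathcal Y^*\setminus\{0\}$ define the following functions of $(y,u,\Lambda)$:
\[
F=(\Psi,\ \Lambda\circ D_Q\Psi),\qquad G=\Lambda\circ D_y\Psi,\qquad G'=\Lambda\circ D_{y'}\Psi.
\]
The derivative of $F$ in $(u,\Lambda)$ is block triangular, with diagonal blocks $D_u\Psi$ and $(D_Q\Psi)^*$, so it is Fredholm. Let $Z=\{F=0,\ G=0\}$. To each point of $Z$, Proposition~\ref{propadj} associates a field $T$.

\begin{lem}\label{lemkey}
At each point of $Z$ the following holds.
\begin{itemize}
\item[(a)] If $T\notin\nu\odot\nu^\perp$ at some point of $\Gamma$, then $DG$ has infinite rank on $\ker DF$.
\item[(b)] If $T\in\nu\odot\nu^\perp$ throughout $\Gamma$, then $G'=0$, and $DG'$ has infinite rank on $\ker DF$.
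\end{itemize}
\end{lem}

We postpone the proof of this lemma and finish that of the theorem. Apply Lemma~\ref{lemhenry} to $(F,G)$ on the part of $Z$ where case \textit{(a)} occurs, and to $(F,G')$ on the rest. It follows that the projection of $Z$ to $Y$ is meagre.

The zeros of $\Psi$ at which $D_{(y,u)}\Psi$ is onto form a manifold. Its projection to $Y$ is Fredholm of index $p+3-m$, and so has a meagre set of critical values. Let $y$ lie outside these two meagre sets. At a zero of $\Psi(y,0,\cdot)$ the operator $D_{(y,u)}\Psi$ has closed range, and it is onto, since otherwise an annihilator $\Lambda$ would give a point of $Z$. As $y$ is a regular value of the projection, $D_u\Psi$ is onto as well. Hence $\Omega_y$ is regular for all small $y$ outside a meagre set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemkey}]
Fix a point of $Z$, and write $\Omega=\Omega_y$ and $\Sigma=\partial\Omega$. Let $\cK$ be the kernel of $D_{(y,y',Q)}\Psi$, and consider the bilinear form
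\[
\cH(v_1,v_2)=\Lambda\big(D^2\Psi[v_1,v_2]\big),\qquad v_i=(\dot y_i,\dot y_i',\dot Q_i)\in\cK.
\]
We first relate the two ranks to $\cH$. We then express $\cH$ as a boundary integral and evaluate it on fine grooves.

\medskip
\textit{Step 1: reduction to $\cH$.} Let $v_1\in\cK$ with $\dot y_1'=0$. Keeping $\tau$ and $x$ fixed, $v_1$ is completed to an element of $\ker DF$ by any $\dot\Lambda$ such that
\[
\dot\Lambda\circ D_Q\Psi=-\Lambda\big(D^2\Psi[v_1,(0,0,\cdot)]\big).
\]
Since $D_Q\Psi$ is Fredholm, this can be solved under finitely many linear conditions on $v_1$, with $\dot\Lambda$ linear in $v_1$. Let $\dot G$, $\dot G'$ be the derivatives of $G$, $G'$ in the resulting direction. For $v_2\in\cK$ we have $D\Psi[(\dot y_2,\dot y_2',0)]=-D_Q\Psi[\dot Q_2]$, and therefore
\[
\dot G(\dot y_2)+\dot G'(\dot y_2')=\Lambda\big(D^2\Psi[v_1,(\dot y_2,\dot y_2',0)]\big)-\dot\Lambda\big(D_Q\Psi[\dot Q_2]\big)=\cH(v_1,v_2).
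\]
Consequently, if $DG$ has finite rank on $\ker DF$, there is a subspace $\cK_1$ of finite codimension in $\cK\cap\{\dot y'=0\}$ such that
\begin{equation}\label{nulla}
\cH(v,v)=0\qquad\forall v\in\cK_1.
\end{equation}
If $DG'$ has finite rank on $\ker DF$, there is such a subspace with
\begin{equation}\label{nullb}
\cH(v,v')=0\qquad\forall v\in\cK_1,\quad\forall v'\in\cK\cap\{\dot y=0\}.
\end{equation}

\medskip
\textit{Step 2: first and second variations.} For $t=(t_1,t_2)$ take the parameters $(y+\sum t_i\dot y_i,\ \sum t_i\dot y_i')$ and the field $Q_t=Q+t_1U_1+t_2U_2$. Here the $U_i$ are smooth solutions of $AU_i=0$ in $\overline\Omega$, and $Q$, $U_i$ are extended smoothly to $\R^3$. Write the moving boundary as a normal graph $\{z+\rho(t,z)\nu(z)\}$ over $\Sigma$, and let $s_0+\eta(t,z)$ be the scalar order parameter prescribed at that point. Subscripts on $\rho$ and $\eta$ denote $t$-derivatives at $t=0$. Then
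\[
\rho_i=\alpha\,\zeta_{\dot y_i},\qquad\eta_i=\zeta_{\dot y_i'},\qquad\text{where }\alpha=\nu_0\cdot\nu>0.
\]
The normal $\nu_t$ is parallel to $\nu-g$, with $g=(\mathbf I+\rho S)^{-1}\nabla\rho$. Here $S=\nabla\nu$, and gradients of functions on $\Sigma$ are tangential. Thus
\[
N(\nu_t)=N(\nu)-2\nu\odot g+g\otimes g-|g|^2\nu\otimes\nu+O(|g|^3).
\]
In this parametrization the second component of $\Psi$ is
\[
B=Q_t(z+\rho\nu)-(s_0+\eta)N(\nu_t).
\]
Differentiating at $t=0$ gives $\partial_iB=U_i+\cB(\rho_i,\eta_i)$, where
\[
\cB(\rho,\eta)=\rho\,\partial_\nu Q+2s_0\,\nu\odot\nabla\rho-\eta N(\nu),
\]
and
\begin{equation}\label{B12}
\begin{split}
\partial_1\partial_2B={}&\cB(\rho_{12},\eta_{12})+\rho_1\partial_\nu U_2+\rho_2\partial_\nu U_1+2\nu\odot(\eta_1\nabla\rho_2+\eta_2\nabla\rho_1)\\
&+2s_0\big((\nabla\rho_1\cdot\nabla\rho_2)\,\nu\otimes\nu-\nabla\rho_1\odot\nabla\rho_2\big)\\
&+\rho_1\rho_2\,\partial_\nu^2Q-2s_0\,\nu\odot S\nabla(\rho_1\rho_2).
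\end{split}
\end{equation}
Since $B=0$ at $t=0$, its first derivatives do not depend on how the moving surface is parametrized. If they vanish, the same is true of $\partial_1\partial_2B$. Similarly, $\cL Q_t-\nabla f(Q_t)$ and its first $t$-derivatives vanish on $\overline\Omega$ at $t=0$. So the first component of $\Psi$ has zero first derivatives, and mixed derivative $-\nabla^3f(Q)[U_1,U_2]$.

Taking $U_i=0$ and using $\Lambda\circ D_Q\Psi=0$, we find
\begin{equation}\label{first}
G(\dot y)=\int_\Sigma T\cdot\cB(\alpha\zeta_{\dot y},0),\qquad G'(\dot y')=-\int_\Sigma\zeta_{\dot y'}\,T\cdot N(\nu).
\end{equation}
After an integration by parts, $\int T\cdot\cB(\rho,0)$ is the integral of $\rho$ against a smooth function. As $G=0$, the choice of $\mathcal C$ forces this function to vanish on $\Gamma$. Hence
\begin{equation}\label{crit}
\int_\Sigma T\cdot\cB(\rho,0)=0\qquad\forall\rho\in C_c^\infty(\Gamma).
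\end{equation}

Suppose instead that
\begin{equation}\label{lin}
AU_i=0\ \text{ in }\Omega,\qquad U_i=-\cB(\rho_i,\eta_i)\ \text{ on }\Sigma,\qquad Dw\,[jU_i(x)]=0.
\end{equation}
Then the tangent vectors $v_1,v_2$ of our family belong to $\cK$. Using $\Lambda\circ D_Q\Psi=0$ again, $\cH(v_1,v_2)$ equals $\Lambda(\partial_1\partial_2\Psi)$, and therefore
\begin{equation}\label{hess}
\cH(v_1,v_2)=\int_\Sigma T\cdot\partial_1\partial_2B+O\big(\|U_1\|_{L^2(\Omega)}\|U_2\|_{L^2(\Omega)}\big).
\end{equation}
The remainder is $\gamma\cdot D^2w[jU_1(x),jU_2(x)]-\langle\Phi,\nabla^3f(Q)[U_1,U_2]\rangle$. It has the stated size because $\Phi$ is bounded away from $x$, while near $x$ interior estimates control all derivatives of $U_i$ by $\|U_i\|_{L^2}$.

\medskip
\textit{Step 3: the half-space problem.} Let $(e,e',\nu)$ be an orthonormal frame, and put
\[
E_0=N(\nu),\qquad E_1=2\nu\odot e,\qquad E_2=e\otimes e-e'\otimes e'.
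\]
Denote by $x_1$ and $r$ the coordinates along $e$ and $\nu$. For $P$ in the complexification of $\cS$, strong ellipticity gives a unique solution of $\cL U=0$ in $\{r<0\}$ of the form $U=e^{ix_1}\widehat U(r)$, with $\widehat U$ decaying and $\widehat U(0)=P$. Set $\cD P=\widehat U'(0)$. We claim that, with $d=24+16\kappa+\kappa^2$,
\begin{align}
M(e)&:=\nu\otimes\nu-e\otimes e+\im\cD E_1=\frac{2(2+\kappa)}d\big(9E_0-(3+2\kappa)E_2\big),\label{Ma}\\
M'(e)&:=\im\cD E_0-E_1=-\frac{(3+2\kappa)(48+28\kappa+\kappa^2)}{3(2+\kappa)d}\,E_1.\label{Mb}
\end{align}
The factors $d$, $2+\kappa$, $3+2\kappa$ and $48+28\kappa+\kappa^2$ are all positive for $\kappa>-3/2$.

To prove the claim let $\omega=\nu+ie$ and $\partial=\frac12(\partial_r-i\partial_{x_1})$, so that $\nabla=\omega\partial+\bar\omega\bar\partial$. We look for $U=u_1K_1+u_2K_2+u_3K_3$, where
\[
K_1=\omega\otimes\omega,\qquad K_2=(\omega\odot\bar\omega)^\circ,\qquad K_3=\bar\omega\otimes\bar\omega.
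\]
Then $\dv U=h_1\omega+h_2\bar\omega$, with $h_1=2\bar\partial u_1+\frac13\partial u_2$ and $h_2=2\partial u_3+\frac13\bar\partial u_2$. The system $\cL U=0$ becomes
\[
\partial(4\bar\partial u_1+\kappa h_1)=0,\quad
4\partial\bar\partial u_2+\kappa(\bar\partial h_1+\partial h_2)=0,\quad
\bar\partial(4\partial u_3+\kappa h_2)=0.
\]
Take $u_j=e^{r+ix_1}p_j(r)$, with $p_j$ a polynomial of degree at most $3-j$. On the polynomials, $\partial$ acts as $1+\frac12\frac{d}{dr}$ and $\bar\partial$ as $\frac12\frac d{dr}$. The third equation holds automatically, and the first two reduce to
\[
p_1'=-\frac{\kappa}{2+\kappa}\Big(\frac{p_2}3+\frac{p_2'}6\Big),\qquad p_2'=-\frac{12\kappa(2+\kappa)}d\,p_3.
\]
The values $p_j(0)$ are free, and $\cD P=P+p_1'(0)K_1+p_2'K_2$. Note that
\[
K_1=\tfrac32E_0-\tfrac12E_2+iE_1,\qquad K_2=\tfrac12(E_0+E_2),\qquad\nu\otimes\nu-e\otimes e=\tfrac32E_0-\tfrac12E_2.
\]
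For $P=E_1=\frac i2(K_3-K_1)$ we get $p_2'=-6i\kappa(2+\kappa)/d$ and $p_1'(0)=i\kappa^2/d$. Since $d+\kappa^2=2(2+\kappa)(6+\kappa)$, this gives \eqref{Ma}. For $P=E_0=\frac14(K_1+2K_2+K_3)$ the number $p_2'=-3\kappa(2+\kappa)/d$ is real, and
\[
\im\cD E_0=p_1'(0)E_1,\qquad p_1'(0)=\frac{\kappa^2}{2d}-\frac\kappa{6(2+\kappa)}.
\]
This gives \eqref{Mb}.

\medskip
\textit{Step 4: fine grooves.} We use two standard facts on the Dirichlet problem for the strongly elliptic operator $\cL$, see \cite[Section~20.1]{hor}. Its solution operator is bounded from $H^{-1/2}(\Sigma)$ to $L^2(\Omega)$. The map from the boundary data to the normal derivative is a classical pseudodifferential operator of order one, whose principal symbol is given by the half-space problem.

Let $\theta=\xi\cdot z$ with $\xi\in\mathbb Z^2\setminus\{0\}$, let $e=\nabla\theta/|\nabla\theta|$, and let $\lambda\to\infty$ through the integers. Suppose that $AU=0$, that $U$ is orthogonal to $\ker A$, and that
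\[
U=\sin(\lambda\theta)P+\lambda^{-1}\cos(\lambda\theta)\widetilde P\quad\text{on }\Sigma,
\]
where $P,\widetilde P$ stay in a bounded subset of $C_c^\infty(\Gamma;\cS)$. Then $\|U\|_{L^2(\Omega)}=O(\lambda^{-1/2})$, and in $L^2(\Sigma)$
\begin{equation}\label{dtn}
\partial_\nu U=\lambda|\nabla\theta|\,\im\big(e^{i\lambda\theta}\cD P\big)+O(1).
\end{equation}
Indeed, both estimates hold for the solution $U_0$ of $\cL U_0=0$ with the same boundary data. Moreover $A(U-U_0)=VU_0$, which together with $U\perp\ker A$ gives $\|U-U_0\|_{H^2}\leq C\|U_0\|_{L^2}$.

Let $\chi$ stay in a bounded subset of the span of finitely many elements of $\mathcal C$. Consider the two variations
\[
(\zeta_{\dot y},\zeta_{\dot y'})=(\chi\cos\lambda\theta,\ 0)\qquad\text{and}\qquad(\zeta_{\dot y},\zeta_{\dot y'})=(0,\ \chi\sin\lambda\theta).
\]
Under at most $2(\dim\ker A+m)$ linear conditions on $\chi$, the two problems \eqref{lin} have solutions $U,U'$ orthogonal to $\ker A$. They define elements $v,v'\in\cK$ which depend linearly on $\chi$. The estimates above apply to $U/\lambda$ with $P=s_0\alpha\chi|\nabla\theta|E_1$, and to $U'$ with $P=\chi E_0$.

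Insert \eqref{B12} and \eqref{dtn} into \eqref{hess}. In the limit, $\cos^2\lambda\theta$ and $\sin^2\lambda\theta$ average to $\frac12$, and $\cos\lambda\theta\sin\lambda\theta$ to $0$. For the pair $(v,v)$ we have $\eta=0$, and the term $\cB(\rho_{12},0)$ drops out by \eqref{crit}. The last line of \eqref{B12} and the remainder in \eqref{hess} are $O(\lambda)$. Therefore
\begin{equation}\label{asa}
\lambda^{-2}\,\cH(v,v)=s_0\int_\Sigma\alpha^2\chi^2|\nabla\theta|^2\ T\cdot M(e)+o(1).
\end{equation}
For the pair $(v,v')$ we have $\rho_2=\rho_{12}=\eta_1=0$, and the remainder is $O(1)$. If $T\cdot N(\nu)=0$ on $\Gamma$, the term $\cB(0,\eta_{12})$ drops out too, and
\begin{equation}\label{asb}
\lambda^{-1}\,\cH(v,v')=\frac12\int_\Sigma\alpha\chi^2|\nabla\theta|\ T\cdot M'(e)+o(1).
\end{equation}
Both expansions are uniform in $\chi$.

\medskip
\textit{Step 5: conclusion.} Exchanging $e$ and $e'$ changes the sign of $E_2$. By \eqref{Ma}, a tensor orthogonal to $M(e)$ for all unit $e\perp\nu$ is thus orthogonal to $E_0$ and to every $E_2$, and so belongs to $\nu\odot\nu^\perp$. In case \textit{(a)} we can therefore choose $\xi$, and a nonempty open set $\Gamma_1\Subset\Gamma$, on which $T\cdot M(e)$ has a fixed sign and is bounded away from zero. Here we use that the directions of $\mathbb Z^2$ are dense.

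Assume that $DG$ has finite rank on $\ker DF$. The conditions of Step~4, together with $v\in\cK_1$, are at most $r_0$ linear conditions on $\chi$, where $r_0$ does not depend on $\lambda$. Fix $r_0+1$ elements of $\mathcal C$ with disjoint supports in $\Gamma_1$. For each $\lambda$, their span contains a function $\chi$ of unit $L^2$ norm satisfying all the conditions. Then \eqref{nulla} contradicts \eqref{asa} for large $\lambda$. This proves \textit{(a)}.

In case \textit{(b)} we have $T\cdot N(\nu)=0$ on $\Gamma$, so $G'=0$ by \eqref{first}. By Proposition~\ref{propadj}, $T\neq0$ at some point of $\Gamma$. By \eqref{Mb} we can then choose $\xi$ and $\Gamma_1$ such that $T\cdot M'(e)$ has a fixed sign and is bounded away from zero on $\Gamma_1$. If $DG'$ had finite rank on $\ker DF$, the same choice of $\chi$ would make \eqref{nullb} contradict \eqref{asb}.
\end{proof}

One may also keep the domain, for instance a round ball, and tilt the anchoring.

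\begin{thm}\label{thmanch}
Fix a domain $\Omega$, and replace $\nu$ in \eqref{bc} and \eqref{Psi} by a line field $n\in C^\infty(\partial\Omega;\R P^2)$. For every submanifold $W\subset J$ and generic $n$, the derivative $D\Psi$ is onto at every zero of $\Psi$.
\end{thm}

\begin{proof}
On a disc $\Gamma$, complete a given field $n_0$ to an orthonormal frame $(n_0,n_1,n_2)$. For $y=(y^1,y^2)\in Y\times Y$ let $n$ be the normalization of $n_0+\zeta_{y^1}n_1+\zeta_{y^2}n_2$. As in the proof of Theorem~\ref{thmtrans}, it suffices to show that $DG$ has infinite rank on $\ker DF$ at each point of $Z$. No auxiliary variable is needed.

Now $G(\dot y)=-2s_0\int Tn\cdot\dot n$, so $G=0$ means that $Tn$ is parallel to $n$ on $\Gamma$. Vary $(\zeta_{y^1},\zeta_{y^2})$ by $\chi\cos\lambda\theta$ times a fixed vector of $\R^2$. Then $\dot n=\chi\cos(\lambda\theta)\,h$, where the smooth field $h\perp n$ can be given any value in $n^\perp$ at a chosen point. The analogue of \eqref{hess}, with $n\cdot\ddot n=-|\dot n|^2$, gives
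\[
\cH(v,v)=-s_0\int_{\partial\Omega}\chi^2\big(Th\cdot h-|h|^2\,Tn\cdot n\big)+o(1).
\]
At a point of $\Gamma$ where $T\neq0$ the bracket is nonzero for some $h$, since otherwise $T$ would be a multiple of the identity. We conclude as in Step~5.
\end{proof}

\section{Defects at any temperature}\label{sdef}

We now take the bulk energy \eqref{quartic} and let $a$ vary in an open interval $I$. The boundary value $s_0$ may be any positive analytic function of $a$. The usual choice is the bulk equilibrium value
\[
s_0=\frac{b+\sqrt{b^2+24ac}}{4c},\qquad a\in I=\Big(-\frac{b^2}{24c},\infty\Big),
\]
which covers all temperatures at which the nematic phase exists.

\begin{thm}\label{thmmain}
Fix $b,c>0$ and elastic constants satisfying \eqref{ell}. A generic domain $\Omega$ has the following properties.
\begin{itemize}
\item[(i)] For every $a\in I$, no equilibrium vanishes at any point. If $\Omega$ is frustrated, the biaxiality $\beta(Q)$ of every equilibrium takes all values in $[-1,1]$.
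\item[(ii)] There is a set $I_0$ without accumulation point in $I$ such that, for $a\in I\setminus I_0$, the equilibria are finite in number and nondegenerate. The defect set of each of them is a finite union of disjoint analytic half-integer loops. If $\Omega$ is frustrated there is at least one loop.
\item[(iii)] Over each component of $I\setminus I_0$ the equilibria form finitely many analytic branches, along which the loops move by isotopy.
\end{itemize}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thmtrans} with $\tau=a$, so that $p=1$. A generic $\Omega$ is regular for $J$, for $\{0\}\times\cS^3$ and for $\cU_-\times\cS^3$. The second manifold has codimension $5>p+3$. Hence \textit{(i)} follows from Remark~\ref{remreg}(a) and Lemma~\ref{lemtop}.

The first two components of $\Psi$ are analytic in $(a,Q)$. So the manifold $\cM$ of Remark~\ref{remreg}(b) is an analytic curve, and $a\colon\cM\to I$ is proper by Remark~\ref{rembound}. Let $t\mapsto(a(t),Q_t)$ be a local analytic parametrization of $\cM$, and extend it holomorphically to complex $t$. The function $Q_t(x)$ then solves
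\[
\cL Q+4\partial_t\partial_{\bar t}Q=\nabla f(Q),
\]
whose right side is a polynomial in $a(t)$ and $Q$. This is an analytic strongly elliptic system in the variables $(x,\operatorname{Re}t,\im t)$. By \cite[Theorem~6.7.6]{morrey}, $Q_t(x)$ is jointly analytic in $t$ and $x\in\Omega$. By transversality,
\[
\cM_-=\{(a,Q,x)\in\cM\times\Omega\colon Q(x)\in\cU_-\}
\]
is thus an analytic surface. The function $a$ is proper on $\cM_-$ too, because equilibria do not vanish and $\beta=1$ on $\partial\Omega$.

A real analytic function has finitely many critical values on each compact set \cite{ss}. Hence the set $I_0$ of critical values of $a$ on $\cM$ and on $\cM_-$ has no accumulation point in $I$. For $a\notin I_0$ the equilibria are nondegenerate, and finite in number by compactness. They are transverse to $\cU_-$ by Remark~\ref{remreg}(b), and Lemma~\ref{lemtop} gives \textit{(ii)}. Finally, over a component of $I\setminus I_0$ both maps $a$ are proper submersions, hence trivial fibrations. This gives \textit{(iii)}.
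\end{proof}

\begin{rem}
For an arbitrary smooth bulk energy depending smoothly on the temperature, the same proof gives \textit{(i)}. It also shows that for almost every temperature all equilibria are nondegenerate, and their defects are smooth half-integer loops. For \eqref{quartic} at a prescribed temperature, the conclusions of \textit{(i)} and \textit{(ii)} hold on an \textit{open} dense set of domains: take $p=0$ and use Remark~\ref{rembound}. By Theorem~\ref{thmanch}, the results of this section also hold for generic anchoring in a fixed domain. Frustration is then replaced by the condition that the boundary line field has no continuous extension.
\end{rem}

\begin{rem}\label{remsym}
Genericity cannot be dropped. Suppose that $\Omega$ contains the origin and is invariant under the rotations of a regular tetrahedron centered there. Minimizing among equivariant maps gives an equilibrium \cite{palais}, and it vanishes at the origin, since no nonzero element of $\cS$ is invariant under these rotations.

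There is also no conflict with the stability of the hedgehog \cite{insz}. A nondegenerate equilibrium survives a small perturbation, but its zero need not. The field $(x\otimes x+\varepsilon^2e\otimes e)^\circ$, with $e$ a unit vector, illustrates this. For $\varepsilon=0$ it is the core of a hedgehog. For $\varepsilon>0$ it has no zero, and its defect set is a circle of radius $\varepsilon$.
\end{rem}

Because Theorem~\ref{thmtrans} also controls $\nabla Q$, one set of shapes can serve for all materials.

\begin{thm}\label{thmall}
For a generic domain $\Omega$, the following holds simultaneously for all elastic constants satisfying \eqref{ell}, all bulk energies \eqref{quartic}, all $s_0>0$, and all equilibria $Q$.
\begin{itemize}
\item[(i)] $Q$ has at most finitely many zeros, and each of them is a limit of maximally biaxial points.
\item[(ii)] $Q$ is not uniaxial on any nonempty open set.
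\item[(iii)] If $\Omega$ is frustrated, $Q$ is maximally biaxial at some point.
\end{itemize}
\end{thm}

\begin{proof}
The problem for $Q/s_0$ depends only on the $p=4$ parameters $\kappa$, $a/L_1$, $bs_0/L_1$ and $cs_0^2/L_1$. By Theorem~\ref{thmtrans} and Remark~\ref{remreg}(a), in a generic domain $j(Q/s_0)$ avoids any given submanifold of codimension at least $8$. We use the submanifolds
\begin{gather*}
\{Q=0,\ \operatorname{rank}\nabla Q=r\},\qquad r=0,1,2,\\
\{Q\in\cU_\pm,\ \partial_iQ\text{ tangent to }\cU_\pm\text{ at }Q\text{ for }i=1,2,3\},
\end{gather*}
which are invariant under multiplication by $s_0$. Their codimensions are $5+(3-r)(5-r)\geq8$ and $2+3\cdot2=8$.

At a zero $x$, the map $\nabla Q(x)$ is therefore injective. So the zeros are isolated, and finite in number since none lies on $\partial\Omega$. If $Q$ were uniaxial on an open set, $jQ$ would meet one of the last two submanifolds. This proves \textit{(ii)}.

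We claim that $\tr R^3$ does not vanish identically on any three-dimensional subspace $\mathcal V\subset\cS$. Otherwise we may assume that $P=\operatorname{diag}(1,0,-1)\in\mathcal V$. Expanding $\tr(P+tR)^3=0$ for $R\in\mathcal V$ gives $R_{22}=0$ and $R_{12}^2=R_{23}^2$. So $\mathcal V$ is one of the two spaces $\{R_{22}=0,\ R_{12}=\pm R_{23}\}$. Each of them contains a matrix with zero diagonal and all other entries $\pm1$, for which $\tr R^3=\pm6$. The claim follows.

Apply it to the range of $\nabla Q(x)$ at a zero. Since the cubic is odd, $\beta(Q)$ changes sign on every small sphere around $x$, and so vanishes there somewhere. This proves \textit{(i)}. Assertion \textit{(iii)} follows from \textit{(i)} if $Q$ has a zero, and from Lemma~\ref{lemtop} if it has none.
\end{proof}

\section{Conclusions and perspectives}

\subsection{Conclusions}

In a droplet of generic shape the nematic never melts, and apart from isolated temperatures its defects are half-integer loops with biaxial cores. This holds for minimizers, metastable states and saddle points alike, throughout the elliptic range of the elastic constants. The isotropic points of hedgehogs and split cores are all removed by a suitable, arbitrarily small, deformation of the surface. In this sense the thesis of \cite{lamy} holds in a strong form: for generic shapes, the equilibrium equations force every defect to escape through biaxial states.

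\subsection{Perspectives}

Our results give no lower bound on $|Q|$ or on the size of the loops, and by Remark~\ref{remsym} no lower bound on $|Q|$ can be uniform in the shape. Estimates in terms of the distance to the exceptional shapes would tell when the rings can be observed.

The method says nothing about an individual symmetric droplet. In particular, it does not decide at which temperatures the hedgehog minimizes the energy in a round ball. Nor does it count the loops of a minimizer, or determine how they are knotted.

Finally, one would like to include elastic terms which are cubic in $Q$. This requires unique continuation for the linearized system, and a new computation of the tensors \eqref{Ma} and \eqref{Mb}.

\begin{thebibliography}{99}
\small

\bibitem{aub} H. Aubertin. On the size of the defect set of an analytic matrix field. arXiv:2611.16660, 2026.

\bibitem{can} G. Canevari. Biaxiality in the asymptotic analysis of a 2D Landau-de Gennes model for liquid crystals. \textit{ESAIM Control Optim. Calc. Var.} 21, 2015.

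\bibitem{cl} A. Contreras and X. Lamy. Biaxial escape in nematics at low temperature. \textit{J. Funct. Anal.} 272, 2017.

\bibitem{dr} B. Dehman and L. Robbiano. La propri\'et\'e du prolongement unique pour un syst\`eme elliptique. Le syst\`eme de Lam\'e. \textit{J. Math. Pures Appl.} 72, 1993.

\bibitem{dsz} G. Di Fratta, V. Slastikov and A. Zarnescu. Axial symmetry of Dirichlet-minimizing Q-tensors in a ball. arXiv:2612.14778, 2026.

\bibitem{dmp1} F. Dipasquale, V. Millot and A. Pisante. Torus-like solutions for the Landau-de Gennes model. Part I: the Lyuksyutov regime. \textit{Arch. Ration. Mech. Anal.} 239, 2021.

\bibitem{dmp2} F. Dipasquale, V. Millot and A. Pisante. Torus-like solutions for the Landau-de Gennes model. Part II, \textit{J. Funct. Anal.} 286, 2024; Part III, \textit{Calc. Var. Partial Differential Equations} 63, 2024.

\bibitem{floer} A. Floer. The unregularized gradient flow of the symplectic action. \textit{Comm. Pure Appl. Math.} 41, 1988.

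\bibitem{gw} Z. Geng and C. Wang. Eigenframe discontinuities of the Q-tensor model. Preprint.

\bibitem{hmp} D. Henao, A. Majumdar and A. Pisante. Uniaxial versus biaxial character of nematic equilibria in three dimensions. \textit{Calc. Var. Partial Differential Equations} 56, 2017.

\bibitem{henry} D. Henry. \textit{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}. Cambridge University Press, 2005.

\bibitem{hor} L. H\"ormander. \textit{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{insz} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu. Stability of the melting hedgehog in the Landau-de Gennes theory of nematic liquid crystals. \textit{Arch. Ration. Mech. Anal.} 215, 2015.

\bibitem{lamy} X. Lamy. Uniaxial symmetry in nematic liquid crystals. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32, 2015.

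\bibitem{lrl} J. Le Rousseau and G. Lebeau. On Carleman estimates for elliptic and parabolic operators. Applications to unique continuation and control of parabolic equations. \textit{ESAIM Control Optim. Calc. Var.} 18, 2012.

\bibitem{lyu} I. F. Lyuksyutov. Topological instability of singularities at small distances in nematics. \textit{Sov. Phys. JETP} 48, 1978.

\bibitem{mw} A. Majumdar and Y. Wang. Remarks on uniaxial solutions in the Landau-de Gennes theory. \textit{J. Math. Anal. Appl.} 464, 2018.

\bibitem{mg} S. Mkaddem and E. C. Gartland. Fine structure of defects in radial nematic droplets. \textit{Phys. Rev. E} 62, 2000.

\bibitem{morrey} C. B. Morrey. \textit{Multiple Integrals in the Calculus of Variations}. Springer, 1966.

\bibitem{vnw} J. von Neumann and E. Wigner. \"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen. \textit{Phys. Z.} 30, 1929.

\bibitem{palais} R. S. Palais. The principle of symmetric criticality. \textit{Comm. Math. Phys.} 69, 1979.

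\bibitem{pt} E. Penzenstadler and H.-R. Trebin. Fine structure of point defects and soliton decay in nematic liquid crystals. \textit{J. Phys. France} 50, 1989.

\bibitem{st} J.-C. Saut and R. Temam. Generic properties of nonlinear boundary value problems. \textit{Comm. Partial Differential Equations} 4, 1979.

\bibitem{smale} S. Smale. An infinite dimensional version of Sard's theorem. \textit{Amer. J. Math.} 87, 1965.

\bibitem{ss} J. Sou\v cek and V. Sou\v cek. Morse-Sard theorem for real-analytic functions. \textit{Comment. Math. Univ. Carolinae} 13, 1972.

\bibitem{ty} H.-M. Tai and Y. Yu. Pattern formation in Landau-de Gennes theory. \textit{J. Funct. Anal.} 285, 2023.

\bibitem{uhl} K. Uhlenbeck. Generic properties of eigenfunctions. \textit{Amer. J. Math.} 98, 1976.

\bibitem{yu} Y. Yu. Disclinations in limiting Landau-de Gennes theory. \textit{Arch. Ration. Mech. Anal.} 237, 2020.

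\end{thebibliography}

\end{document}
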